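\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4, amsmath, amssymb, amsthm, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\ps}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\hc}{\odot}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\brar}{\nrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}[1]{T\text-\mathsf{Alg}_{(\mathrm{#1})}}

\begin{document}
\title{Lifting algebraic yoneda embeddings\\ through the $2$-category of cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a monad on an augmented virtual double category. Koudenburg's lifting theorem gives conditions under which a yoneda embedding $y\colon A \to \ps A$ of a colax or lax $T$-algebra $A$ is again a yoneda embedding among $T$-algebras. We give a short proof, which treats both kinds of algebra at once. Horizontal $T$-morphisms are ordinary algebras in a $2$-category whose morphisms are cells, and in that $2$-category a $2$-cell out of a left Kan cell is freely determined by its first component. The coherence axioms for $\ps A$, for $y$ and for the morphisms that classify horizontal $T$-morphisms are thus inherited from $A$ without calculation.

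The original statement omits two conditions: full faithfulness of $y$ and, for its Beck--Chevalley part, the existence of certain restrictions. We show by example that neither can be omitted in general. We also show that the first is automatic for normal algebras and is not needed for lax ones.
\end{abstract}

\subsection*{Motivation}
When $A$ is a small monoidal category, Day convolution \cite{Day70} makes its category of presheaves $\ps A$ monoidal, and $y\colon A \to \ps A$ becomes a pseudomonoidal functor; see also \cite{IK86}. The correspondence between profunctors $J\colon A \brar B$ and functors $J^\lambda\colon B \to \ps A$ then matches lax monoidal structures on $J$ with those on $J^\lambda$. The main result of \cite{Kou15b}, its Theorem~8.1 together with the lax variant Theorem~8.3, proves this for the algebras of a monad $T$ on an augmented virtual double category $\K$.

Much of the proof given there is the verification of coherence axioms. In the colax case there are nine: three for $\ps A$, two for $y$, two for $J^\lambda$, and two for the restrictions $\ps A(y, g)$, the last by reference to \cite{Kou15a}. Most are checked by a chain of pasting diagrams, and the axioms for $\ps A$, $y$ and $J^\lambda$ are checked again in the lax case. Our aim is to obtain all of them from two lemmas, each proved in a few lines.

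\subsection*{The $2$-category of cells}
The idea is to put the algebra structure on the companion $y_*\colon A \brar \ps A$ first, and on $\ps A$ only afterwards. Horizontal morphisms are the objects of a $2$-category $\Hc$, whose morphisms are cells. It has source and target $2$-functors $s$ and $t$, both commuting with $T$, and $sy_* = A$ while $ty_* = \ps A$. For morphisms into $y_*$, being a left Kan extension implies that $2$-cells out of them lift uniquely along $s$. So the coherence cells of $A$ lift to $y_*$, their axioms lift with them, and applying $t$ gives the algebra $\ps A$. In the same way $y$ and $J^\lambda$ are $t$-images of lifts of the identity morphism of $A$. Two short identities between cells then give the universal properties.

The structure cells that we construct are those of \cite{Kou15b}. Proving an axiom by cancelling a left Kan extension is the method used there, in \cite{Kou15a}, and in Walker's related work on lifting KZ doctrines \cite{Wal19}. Horizontal $T$-morphisms go back to Section~7 of \cite{GP04}, and $\Hc$ is an evident analogue of the $2$-category of arrows of a $2$-category, for which I claim no novelty. The two identities just mentioned condense calculations in \cite{Kou15b} and \cite{Kou15a}. What is contributed here is the use of $\Hc$ to dispose of the axioms, together with the results of Section~\ref{sec:conditions}. A further lifting theorem for lax algebras was announced in \cite{Kou24b}, of which I have seen only the abstract.

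\subsection*{Overview}
Section~\ref{sec:prelim} recalls the definitions and proves the elementary facts that we need about them. From earlier work we take only the setting: the interchange laws, and the fact that $T$-algebras form augmented virtual double categories. Section~\ref{sec:cells} introduces $\Hc$ and the two lemmas. The lifting theorems are stated and proved in Section~\ref{sec:lifting}.

Section~\ref{sec:conditions} concerns two corrections to the statement. Firstly, the proof in \cite{Kou15b} uses its Lemma~5.4, that good yoneda embeddings are full and faithful, which the current version marks as false. We show that Theorem~8.1 itself fails without full faithfulness, so our colax theorem assumes it. For normal algebras, and in the lax theorem, we prove that no such assumption is needed. Secondly, the assertions about the Beck--Chevalley condition hold precisely if restrictions along the structure morphism of $A$ exist, as they do in every augmented virtual equipment. Apart from these necessary corrections, both theorems are proved in full under their original hypotheses.

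\section{Preliminaries}\label{sec:prelim}
Throughout $\K$ is an augmented virtual double category \cite{Kou20}, with vertical $2$-category $V(\K)$. The terminology is that of \cite{Kou15b}.

\subsection{Cells and restrictions}
A cell $\phi\colon \ul J \Rar \ul K$ has a path $\ul J$ as horizontal source and a path $\ul K$ of length at most one as horizontal target. It is \emph{nullary} if $\ul K$ is empty, and we denote the empty path at $C$ by $C$. We say that $\phi$ has \emph{sides} $(f, g)$ if $f$ is its vertical source and $g$ its vertical target.

Vertical composition is written as juxtaposition, and a vertical morphism also stands for its identity cell. Juxtaposition binds more tightly than horizontal composition $\hc$, and a functor $T$ acts only on the symbol or bracket following it. On vertical cells $\hc$ is the composition of $V(\K)$ in diagrammatic order; we use the same notation in other $2$-categories.

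The axioms of $\K$ allow vertical identity cells to be inserted in, or removed from, a composite. They also make $\hc$ associative and unital, and give the interchange laws
\[
\psi\ul\phi \hc \psi'\ul\phi' = (\psi \hc \psi')(\ul\phi, \ul\phi'), \qquad \psi(\dotsc, \phi \hc \phi', \dotsc) = \psi(\dotsc, \phi, \phi', \dotsc).
\]
In particular, for vertical cells $\alpha$, $\beta$ and a cell $\xi$ with sides $(h, k)$,
\begin{equation}\label{eq:whisker}
\xi(\alpha \hc \phi \hc \beta) = h\alpha \hc \xi\phi \hc k\beta, \qquad (\alpha \hc \phi \hc \beta)\xi = \alpha h \hc \phi\xi \hc \beta k.
\end{equation}

A cell $\psi\colon \ul J \Rar \ul K$ with sides $(f, g)$, and $\ul J$ of length at most one, is \emph{cartesian} if every cell $\ul H \Rar \ul K$ with sides $(fh, gk)$ is $\psi\phi$ for a unique $\phi$ with sides $(h, k)$. If $\ul J$ has length one it is the \emph{restriction} $\ul K(f, g)$. The following are immediate from the universal property.
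\begin{enumerate}[label=(C\arabic*)]
\item If $\psi$ is cartesian then $\psi\phi$ is cartesian precisely if $\phi$ is.
\item Cartesian cells $\psi$, $\psi'$ with the same sides and horizontal target satisfy $\psi' = \psi u$ for an invertible cell $u$ with identity sides.
\item If $\psi$ is cartesian and $\beta$ is an invertible vertical cell then $\psi \hc \beta$ is cartesian.
\end{enumerate}
By a \emph{restriction cell along $g$} we mean a cartesian cell $K(\id, g) \Rar K$, for a horizontal morphism $K$. A morphism $f\colon A \to C$ is \emph{full and faithful} if its identity cell is cartesian and $C(f, f)$ exists.

Let $\eps\colon f^* \Rar C$ be the cartesian cell defining the \emph{conjoint} $f^* = C(\id, f)$. Factoring $\id_f$ through it gives $\sigma\colon A \Rar f^*$, with sides $(f, \id)$, and the \emph{conjoint identities}
\[
\eps\sigma = \id_f, \qquad \eps \hc \sigma = \id_{f^*}.
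\]
The second holds because it does so after composing with $\eps$. These identities are preserved by any functor. Dually, the \emph{companion} $f_* = C(f, \id)$ comes with a cartesian cell $\pi\colon f_* \Rar C$ and a cell $\omega\colon A \Rar f_*$ such that $\pi\omega = \id_f$ and $\omega \hc \pi = \id_{f_*}$.

\subsection{Kan extensions and yoneda embeddings}
A nullary cell $\theta\colon \ul J \Rar M$ with sides $(d, l)$ is \emph{left Kan} if, for every possibly empty path $\ul H$, each cell $(\ul J, \ul H) \Rar M$ with vertical source $d$ is $\theta \hc \xi$ for a unique $\xi\colon \ul H \Rar M$. For nonempty $\ul J$ it is \emph{pointwise} left Kan if $\theta(\id, \dotsc, \id, \rho)$ is left Kan for every restriction cell $\rho$ into the last morphism of $\ul J$. Vertical identity cells are left Kan. The definitions, with \eqref{eq:whisker} and (C1), give the following.
\begin{enumerate}[label=(K\arabic*)]
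\item Composing on either side with an invertible vertical cell preserves (pointwise) left Kan cells. Precomposing with an invertible cell that has identity sides preserves left Kan cells.
\item If $\beta$ is vertical and both $\theta$ and $\theta \hc \beta$ are left Kan then $\beta$ is invertible.
\item If $\theta$ is pointwise left Kan then it is left Kan, and each $\theta(\id, \dotsc, \id, \rho)$ is pointwise left Kan.
\end{enumerate}
A cell $\phi\colon \ul J \Rar K$ is \emph{(pointwise) left $d$-exact} if $\theta\phi$ is (pointwise) left Kan for each (pointwise) left Kan cell $\theta$ with horizontal source $K$ and vertical source $d$. By (K1) and (K2) it suffices to test one such $\theta$, if there is one.

\begin{definition}
A morphism $y\colon A \to \ps A$ is a \emph{good yoneda embedding} if
\begin{enumerate}[label=-]
\item the restriction $\ps A(y, g)$ exists for every $g\colon B \to \ps A$;
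\item every $J\colon A \brar B$ is such a restriction, for some $g = J^\lambda$;
\item (\emph{density}) the cartesian cells defining these restrictions are left Kan.
\end{enumerate}
\end{definition}
From now on $\pi\colon y_* \Rar \ps A$ and $\omega\colon A \Rar y_*$ are the companion cells of $y$. By (C1) the cartesian cells in the definition are exactly the composites $\pi\chi$, with $\chi\colon J \Rar y_*$ a restriction cell, and they are pointwise left Kan.

\subsection{Cocartesian cells}
A cell $\phi\colon (J_1, \dotsc, J_n) \Rar K$, with $n \geq 1$ and sides $(f, \id)$, is \emph{cocartesian} if all restrictions $H(\id, f)$ exist and cells factor uniquely through each of the paths
\[
(\phi, \id, \dotsc, \id) \qquad \text{and} \qquad (\id, \dotsc, \id, \rho, \phi, \id, \dotsc, \id).
\]
Here $\rho$ is any restriction cell along $f$, and the strings of horizontal identity cells may be empty, as they are when the notion is used in \cite{Kou15b}. Unique factorisation means that precomposition is a bijection from cells with sides $(h, k)$ to cells with sides $(hf, k)$ for the first path, and $(h, k)$ for the second.

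The cell $\phi$ is \emph{right pointwise cocartesian} if, for every $g$, the restriction $J_n(\id, g)$ exists precisely when $K(\id, g)$ does, and in that case the cell $\phi_g$ defined by
\[
\phi(\id, \dotsc, \id, \rho) = \rho'\phi_g
\]
is cocartesian; here $\rho$ and $\rho'$ are the restriction cells along $g$. If also $f = \id$ then $K$ is the \emph{right pointwise composite} $(J_1 \hc \dotsb \hc J_n)$. A cell $J \Rar K$ satisfies the \emph{left Beck--Chevalley condition}, or is \emph{lbc}, if it is of the form $\rho\phi$ with $\rho$ a restriction cell and $\phi$ right pointwise cocartesian.

\begin{lemma}\label{lem:cocart}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\theta$ is (pointwise) left Kan and $\phi$ is (right pointwise) cocartesian then $\theta\phi$ is (pointwise) left Kan.
\item Let $\chi$ be a restriction cell and $\beta$ an invertible vertical cell. If $\psi$ is lbc then so are $\psi\chi$ and $\psi \hc \beta$. If $\chi\psi$ is lbc then so is $\psi$.
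\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $\theta\phi \hc \xi = (\theta \hc \xi)(\phi, \id, \dotsc, \id)$, the assignment $\theta\phi \hc -$ is a composite of two bijections. For the pointwise case apply this to $\theta\phi(\id, \dotsc, \id, \rho) = (\theta\rho')\phi_g$.

(b) Let $\psi = \rho\phi$ and let $\chi$ be along $g$. Then $\psi\chi = (\rho\rho')\phi_g$, where $\phi_g$ is right pointwise cocartesian because $(\phi_g)_h = \phi_{gh}$ by (C1). Also $\psi \hc \beta = (\rho \hc \beta)\phi$, and (C3) applies. Finally, if $\chi\psi = \rho\phi$ then $\rho = \chi\rho_0$ for a restriction cell $\rho_0$ along the vertical target of $\psi$, so that $\psi = \rho_0\phi$.
\end{proof}

Let $\eps$ and $\sigma$ satisfy the conjoint identities for $f$. For a cell $\psi$ with horizontal source $(f^*, \ul H)$ we write $\psi^\sigma = \psi(\sigma, \id, \dotsc, \id)$, a cell with horizontal source $\ul H$.

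\begin{lemma}\label{lem:conjoint}
\begin{enumerate}[label=\textup{(\alph*)}]
\item A nullary cell $\psi$ is left Kan precisely if $\psi^\sigma$ is. For nonempty $\ul H$ the same holds for pointwise left Kan cells.
\item Suppose that $\zeta\colon (f^*, L) \Rar E$ defines a right pointwise composite and that all restrictions along $f$ of the form $H(\id, f)$ exist. Then $\zeta^\sigma$ is right pointwise cocartesian.
\end{enumerate}
\end{lemma}
\begin{proof}
By the conjoint identities $\psi \mapsto \psi^\sigma$ is a bijection from cells with vertical source $h$ to cells with vertical source $hf$, with inverse $\xi \mapsto h\eps \hc \xi$. It commutes with horizontal composition on the right and with restriction of the last morphism of $\ul H$. This proves (a).

For (b) note that $(\zeta^\sigma)_g = (\zeta_g)^\sigma$, so it suffices to prove that $\zeta^\sigma$ is cocartesian whenever $\zeta$ is. Precomposition with $(\zeta^\sigma, \id, \dotsc)$ is precomposition with $(\zeta, \id, \dotsc)$ followed by $(-)^\sigma$, hence a bijection. Given a restriction cell $\rho\colon H(\id, f) \Rar H$, precomposition with $(\dotsc, \rho, \zeta^\sigma, \dotsc)$ is precomposition with $(\dotsc, \id_H, \zeta, \dotsc)$ followed by that with $(\dotsc, \rho, \sigma, \id_L, \dotsc)$. The latter is inverted by precomposition with $(\dotsc, \tau, \id_L, \dotsc)$, where $\tau\colon (H, f^*) \Rar H(\id, f)$ is defined by $\rho\tau = \id_H \hc \eps$. Indeed $\tau(\rho, \sigma) = \id$, as one sees by composing with $\rho$, while $\xi(\dotsc, \rho\tau, \sigma, \dotsc) = \xi(\dotsc, \id_H, \eps \hc \sigma, \dotsc) = \xi$.
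\end{proof}

\subsection{Algebras}
Let $(T, \mu, \iota)$ be a strict $2$-monad. A \emph{colax algebra} is a morphism $x\colon TX \to X$ with cells $\bar x\colon x\mu \Rar xTx$ and $\tilde x\colon x\iota \Rar \id$ such that
\begin{equation}\label{eq:algebra}
\bar x\mu \hc \bar x T^2x = \bar x T\mu \hc xT\bar x, \qquad \bar x\iota \hc \tilde x x = \id_x = \bar x T\iota \hc xT\tilde x.
\end{equation}
Reversing all cells gives \emph{lax} algebras. An algebra is \emph{normal} if $\tilde x$ is invertible, and \emph{pseudo} if $\bar x$ is too. A \emph{lax morphism} $g\colon (X, x) \to (Z, z)$ carries a cell $\bar g\colon zTg \Rar gx$ satisfying, for colax and lax algebras respectively,
\begin{align}
\bar g\mu \hc g\bar x &= \bar z T^2g \hc zT\bar g \hc \bar g Tx, & \bar g\iota \hc g\tilde x &= \tilde z g; \label{eq:morc}\\
zT\bar g \hc \bar g Tx \hc g\bar x &= \bar z T^2g \hc \bar g\mu, & g\tilde x &= \tilde z g \hc \bar g\iota. \label{eq:morl}
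\end{align}
Reversing all cells gives \emph{colax morphisms}. A lax morphism is \emph{pseudo} if $\bar g$ is invertible, and the inverse of an invertible colax structure is a pseudo structure.

Now let $T$ be a monad on $\K$, so that $T$ preserves composites and identities strictly while $\mu$ and $\iota$ are natural with respect to all cells. Its algebras and their vertical morphisms are those in $V(\K)$. A \emph{horizontal $T$-morphism} $J\colon (A, a) \brar (B, b)$ carries a cell $\bar J\colon TJ \Rar J$ with sides $(a, b)$ satisfying, for colax and lax algebras respectively,
\begin{align}
\bar J\mu_J \hc \bar b &= \bar a \hc \bar J T\bar J, & \bar J\iota_J \hc \tilde b &= \tilde a \hc \id_J; \label{eq:horc}\\
\bar J T\bar J \hc \bar b &= \bar a \hc \bar J\mu_J, & \id_J \hc \tilde b &= \tilde a \hc \bar J\iota_J. \label{eq:horl}
\end{align}
For a path $\ul J$ of these we write $\bar{\ul J}$ for the path of structure cells, or for $\id_a$ if $\ul J$ is the empty path at $A$. A cell $\phi\colon \ul J \Rar \ul K$ whose sides $(f, g)$ are lax morphisms is a \emph{$T$-cell} if the cells
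\[
\mathsf L\phi = \bar{\ul K}\,T\phi \hc \bar g \qquad \text{and} \qquad \mathsf R\phi = \bar f \hc \phi\,\bar{\ul J}
\]
are equal. A composite $gk$ of lax morphisms has structure cell $\bar g Tk \hc g\bar k$.

With the composition of $\K$, these data form augmented virtual double categories $\Alg{c,l}$, $\Alg{l,l}$ and $\Alg{ps,l}$, of colax, lax and pseudo algebras. Keeping only the pseudo morphisms, the horizontal $T$-morphisms whose structure cell is lbc, and all $T$-cells between them, gives $\Alg{c,ps,lbc}$, $\Alg{l,ps,lbc}$ and $\Alg{ps,ps,lbc}$.

\section{The $2$-category of cells}\label{sec:cells}
Here we read the axioms \eqref{eq:horc} and \eqref{eq:horl}, as well as the $T$-cell axiom, as asserting that certain pairs of vertical cells are $2$-cells.

\begin{definition}
The objects of $\Hc$ are the paths in $\K$ of length at most one. Its morphisms are the cells between them, composed vertically; we denote the sides of $\phi$ by $(s\phi, t\phi)$. A $2$-cell $\phi \Rar \psi$ is a pair $(\alpha, \beta)$ of vertical cells $\alpha\colon s\phi \Rar s\psi$ and $\beta\colon t\phi \Rar t\psi$ such that
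\[
\phi \hc \beta = \alpha \hc \psi.
\]
\end{definition}
Such pairs are closed under componentwise composition because $\hc$ is associative, and under whiskering by \eqref{eq:whisker}. Hence $\Hc$ is a $2$-category, with strict $2$-functors $s, t\colon \Hc \to V(\K)$ that jointly determine its $2$-cells. A monad $T$ on $\K$ acts on $\Hc$ as a strict $2$-monad, and $s$ and $t$ commute with $T$, $\mu$ and $\iota$. Since equations between $2$-cells hold precisely if they hold in both components, the definitions translate as follows.
\begin{enumerate}[label=-]
\item A colax (lax) algebra structure on $J\colon A \brar B$ in $\Hc$ is the same as colax (lax) algebra structures on $A$ and $B$ together with a horizontal $T$-morphism structure on $J$. Indeed \eqref{eq:horc} and \eqref{eq:horl} say that $(\bar a, \bar b)$ and $(\tilde a, \tilde b)$ are $2$-cells.
\item An algebra $A$ makes the empty path $A$ into an algebra in $\Hc$, with structure morphism $\id_a$.
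\item Lax morphisms between these algebras are the same as $T$-cells. Indeed $\mathsf L\phi = \mathsf R\phi$ says that $(\bar f, \bar g)$ is a $2$-cell $\bar{\ul K}\,T\phi \Rar \phi\,\bar{\ul J}$.
\end{enumerate}

Given a good yoneda embedding $y$, we call a morphism $\phi\colon \ul J \to y_*$ of $\Hc$ \emph{initial} if $\pi\phi$ is left Kan.

\begin{lemma}[Lifting lemma]\label{lem:lift}
Let $\phi, \psi\colon \ul J \to y_*$ be morphisms of $\Hc$, with $\phi$ initial. Every vertical cell $\alpha\colon s\phi \Rar s\psi$ is the $s$-image of exactly one $2$-cell $\phi \Rar \psi$. In particular, parallel $2$-cells with an initial source are equal as soon as their $s$-images are.
\end{lemma}
\begin{proof}
Because $\pi$ is cartesian, $\phi \hc \beta = \alpha \hc \psi$ is equivalent to $\pi\phi \hc \beta = y\alpha \hc \pi\psi$. Because $\pi\phi$ is left Kan, the latter has exactly one solution $\beta$.
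\end{proof}

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
Let $\chi\colon J \to K$ be a restriction cell along $g$, let $\phi, \psi\colon \ul L \to J$, and let $\beta\colon t\phi \Rar t\psi$. Suppose that $\Theta\colon \theta \Rar \chi\phi$ and $\Theta'\colon \theta \Rar \chi\psi$ are $2$-cells with $s\Theta = \id$ and $t\Theta \hc g\beta = t\Theta'$. Then $(s\Theta', \beta)$ is a $2$-cell $\phi \Rar \psi$.
\end{lemma}
\begin{proof}
Cancel the cartesian cell $\chi$ from
\[
\chi(\phi \hc \beta) = \chi\phi \hc g\beta = \theta \hc t\Theta \hc g\beta = \theta \hc t\Theta' = s\Theta' \hc \chi\psi = \chi(s\Theta' \hc \psi). \qedhere
\]
\end{proof}

\section{Lifting algebraic yoneda embeddings}\label{sec:lifting}
Let $T$ be a monad on $\K$, let $(A, a, \bar a, \tilde a)$ be a colax or lax $T$-algebra, and let $y\colon A \to \ps A$ be a good yoneda embedding in $\K$. In both theorems we assume:
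\begin{enumerate}[label=(h\arabic*)]
\item the conjoint $a^*$ exists, and so does the right pointwise composite $E = (a^* \hc Ty_*)$, with defining cell $\zeta$;
\item $T$ preserves restriction cells with horizontal target $y_*$.
\end{enumerate}
We put $v = E^\lambda\colon T\ps A \to \ps A$. We shall also refer to the condition
\begin{enumerate}
\item[(r)] the restriction $H(\id, a)$ exists for every horizontal morphism $H$ with target $A$.
\end{enumerate}
The first theorem is Theorem~8.1 of \cite{Kou15b}, corrected as described in the overview.

\begin{theorem}\label{thm:colax}
Let $A$ be colax. Besides \textup{(h1)} and \textup{(h2)} assume that $\iota_{y_*}$ and all $\mu_J$, for $J\colon A \brar B$, are pointwise left $ya$-exact, and that $\mu_{Ty_*}$ is pointwise left $ya\mu_A$-exact. Then $v$ is part of a colax algebra structure $(v, \bar v, \tilde v)$ on $\ps A$.

Suppose further that $y$ is full and faithful, which is automatic if $A$ is normal. Then $y$ has a pseudo morphism structure with which it is a good yoneda embedding in $\Alg{c,l}$. It is one in $\Alg{c,ps,lbc}$ precisely if \textup{(r)} holds. Moreover:
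\begin{enumerate}[label=\textup{(\alph*)}]
\item $\tilde v$ is invertible precisely if $\tilde a$ is;
\item if $\bar a$ is invertible then $\bar v$ is invertible precisely if $T\zeta$ is left $ya$-exact, as it is when $T\zeta$ is cocartesian;
\item if $A$ and $\ps A$ are pseudo algebras then $y$ is a good yoneda embedding in $\Alg{ps,l}$ and, given \textup{(r)}, in $\Alg{ps,ps,lbc}$.
\end{enumerate}
\end{theorem}

The second is Theorem~8.3 of \cite{Kou15b}. It does not assume $y$ to be full and faithful.

\begin{theorem}\label{thm:lax}
Let $A$ be lax. Besides \textup{(h1)} and \textup{(h2)} assume that $T$ and $T^2$ preserve the right pointwise composite $E$, and that $T^2$ preserves restriction cells with horizontal target $y_*$. Then $v$ is part of a lax algebra structure $(v, \bar v, \tilde v)$ on $\ps A$, and $y$ has a pseudo morphism structure with which it is a good yoneda embedding in $\Alg{l,l}$. It is one in $\Alg{l,ps,lbc}$ precisely if \textup{(r)} holds. Moreover:
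\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\tilde a$ is invertible then $\tilde v$ is invertible precisely if $\iota_{y_*}$ is pointwise left $ya$-exact;
\item if $\bar a$ is invertible then $\bar v$ is invertible precisely if $\mu_{y_*}$ is pointwise left $ya$-exact.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
Let $\eps$ and $\sigma$ be the conjoint cells of $a$, and let $\chi_v\colon E \Rar y_*$ be the restriction cell along $v$. Consider the morphism of $\Hc$
\[
w = \chi_v\zeta^\sigma\colon Ty_* \to y_*, \qquad \text{with $sw = a$ and $tw = v$.}
\]

\emph{Step 1: the initial morphisms.} For every restriction cell $\chi\colon J \to y_*$, including $\chi = \id$, and every vertical morphism $d$ into $A$, the following are initial:
\begin{center}
\begin{tabular}{ll}
in both cases: & $\omega d$, \quad $\chi$, \quad $wT\chi$;\\
in the colax case: & $w\iota\chi$, \quad $w\mu T^2\chi$, \quad $w\mu\mu$;\\
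in the lax case: & $wTw\,T^2\chi$, \quad $wTw\,T^2w$.
\end{tabular}
\end{center}
Indeed $\pi\omega d$ is an identity cell, and $\pi\chi$ is pointwise left Kan by density. Lemmas~\ref{lem:cocart}(a) and~\ref{lem:conjoint}(a) then show that $\pi w = (\pi\chi_v\zeta)^\sigma$ is pointwise left Kan. So is $\pi wT\chi$, by (h2) and (K3). The colax row now follows from the exactness hypotheses, using (K3) for $w\iota\chi$ and using $w\mu T^2\chi = wT\chi\,\mu_J$. In both cases we have
\begin{equation}\label{eq:wTw}
\pi wTw = (\pi wT\chi_v\,T\zeta)^{T\sigma}.
\end{equation}
In the lax case this is pointwise left Kan by the same two lemmas. Hence so is $\pi wTw\,T^2\chi$, and hence so is $\pi wTw\,T^2w = (\pi wTw\,T^2\chi_v\,T^2\zeta)^{T^2\sigma}$.

\emph{Step 2: the algebra $\ps A$.} The morphisms $w\mu$ and $w\iota$ in the colax case, and $wTw$ and $\id$ in the lax case, are initial. By the lifting lemma $\bar a$ and $\tilde a$ therefore lift to an associator $\bar w = (\bar a, \bar v)$ and a unitor $\tilde w = (\tilde a, \tilde v)$ for $w$. The algebra axioms equate $2$-cells with source $w$, or with source $w\mu\mu$ in the colax case and $wTw\,T^2w$ in the lax case. These sources are initial and the $s$-images of the axioms hold in $A$, so the axioms hold. Thus $y_*$ is an algebra in $\Hc$. In other words $(\ps A, v, \bar v, \tilde v)$ is an algebra and $(y_*, w)$ is a horizontal $T$-morphism.

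\emph{Step 3: the morphism $y$.} Lift $\id_a$ to a $2$-cell $(\id_a, \gamma)\colon \omega a \Rar wT\omega$. This makes $\omega$ a colax morphism, since each axiom has a source of the form $\omega d$ and its $s$-image is an axiom for the identity morphism of $A$. Applying $t$ we find that $(y, \gamma)$ is a colax morphism. Composing $\omega a \hc \gamma = wT\omega$ with $\pi$ gives $\gamma = \pi wT\omega$, whence
\begin{equation}\label{eq:pi}
\gamma \hc vT\pi = \pi w(T\omega \hc T\pi) = \pi w.
\end{equation}

If $y$ is full and faithful then $\omega$ is cartesian by (C1). By (C2) we get $\omega = \chi u$, with $\chi$ a restriction cell along $y$ and $u$ invertible. So $\gamma = (\pi wT\chi)Tu$ is left Kan by (K1), and thus invertible by (K2). That $y$ is full and faithful when $A$ is normal, and that $\gamma$ is always invertible in the lax case, are shown in Lemma~\ref{lem:ff} and Proposition~\ref{prop:lax} below. We put $\bar y = \gamma^{-1}$. Then \eqref{eq:pi} says that $\pi$ is a $T$-cell.

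\emph{Step 4: the correspondence of structures.} Let $(B, b)$ be an algebra and $\chi\colon J \to y_*$ a restriction cell along $g\colon B \to \ps A$. As $wT\chi$ is initial and $\chi$ is cartesian, the equation
\begin{equation}\label{eq:corr}
wT\chi \hc \bar g = \chi\bar J
\end{equation}
is a bijection between vertical cells $\bar g\colon vTg \Rar gb$ and cells $\bar J\colon TJ \Rar J$ with sides $(a, b)$. It says that $\bar\chi = (\id_a, \bar g)$ is a $2$-cell $wT\chi \Rar \chi\bar J$. We claim that $(J, \bar J)$ is a horizontal $T$-morphism precisely if $(g, \bar g)$ is a lax morphism. In that case $\chi$ is a $T$-cell by \eqref{eq:corr}.

Suppose that $J$ is a horizontal $T$-morphism, and so an algebra in $\Hc$. The lax morphism axioms for $\bar\chi$ have sources $w\mu T^2\chi$ and $w\iota\chi$ in the colax case, and $wTw\,T^2\chi$ and $\chi$ in the lax case. These are initial, and the $s$-images are the axioms for the identity of $A$. So the axioms hold, and applying $t$ shows that $g$ is a lax morphism.

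Conversely suppose that $g$ is a lax morphism. Written for $\chi$, each axiom in \eqref{eq:morc} and \eqref{eq:morl} has the shape $\Theta \hc \chi\delta = \Theta'$. Here $\delta$ is the associator or unitor of $J$, still to be found, while the $2$-cells $\Theta$ and $\Theta'$ are built from $\bar\chi$, $\bar w$ and $\tilde w$ and so are already defined. As $\Theta$ involves only $\bar\chi$ we have $s\Theta = \id$, while $s\Theta'$ is $\bar a$ or $\tilde a$. The corresponding axiom for $g$ reads $t\Theta \hc g\beta = t\Theta'$, with $\beta$ equal to $\bar b$ or $\tilde b$. By the cancellation lemma $(\bar a, \bar b)$ and $(\tilde a, \tilde b)$ are $2$-cells, which proves the claim.

Given (r), we also claim that $\bar J$ is lbc precisely if $\bar g$ is invertible. If $\bar J$ is lbc then $\pi\chi\bar J$ is left Kan by (K3) and Lemma~\ref{lem:cocart}(a). Since it equals $\pi wT\chi \hc \bar g$, the cell $\bar g$ is invertible by (K2). Conversely, $w$ is lbc by Lemma~\ref{lem:conjoint}(b). If $\bar g$ is invertible then Lemma~\ref{lem:cocart}(b) shows in turn that $wT\chi$, the cell $wT\chi \hc \bar g = \chi\bar J$, and $\bar J$ are lbc.

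\emph{Step 5: the universal properties.} If (r) fails then no horizontal $T$-morphism out of $A$ has an lbc structure cell, so $y$ has no companion in the Beck--Chevalley variants. Let $\mathcal A$ be any of the augmented virtual double categories in the statements, and assume (r) if it is one of those variants.

By Step~4, each $g\colon B \to \ps A$ in $\mathcal A$ gives a $T$-cell $\kappa = \pi\chi\colon J \Rar \ps A$ in $\mathcal A$ with sides $(y, g)$. Every horizontal morphism $J\colon A \brar B$ of $\mathcal A$ occurs in this way, with $g = J^\lambda$. By (C2) and (K1) it remains to prove that each such $\kappa$ is cartesian and left Kan in $\mathcal A$. It is both in $\K$, so we need only show that the factorisation of a $T$-cell through $\kappa$ is a $T$-cell.

For $\phi\colon \ul H \Rar J$ with sides $(h, k)$, the identity $\mathsf L\kappa = \mathsf R\kappa$ gives
\begin{align*}
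\mathsf L(\kappa\phi) &= (\mathsf L\kappa)T\phi \hc g\bar k = \bar y Th \hc \kappa\bar J T\phi \hc g\bar k = \bar y Th \hc \kappa\,\mathsf L\phi, \\
\mathsf R(\kappa\phi) &= \bar y Th \hc y\bar h \hc \kappa\phi\,\bar{\ul H} = \bar y Th \hc \kappa\,\mathsf R\phi.
\end{align*}
As $\bar y$ is invertible and $\kappa$ is cartesian in $\K$, the cell $\phi$ is a $T$-cell if $\kappa\phi$ is. Likewise, for $\xi\colon \ul H \Rar \ps A$ with sides $(g, k)$,
\begin{align*}
\mathsf L(\kappa \hc \xi) &= vT\kappa \hc vT\xi \hc \bar k = vT\kappa \hc \mathsf L\xi, \\
\mathsf R(\kappa \hc \xi) &= \mathsf R\kappa \hc \xi\,\bar{\ul H} = \mathsf L\kappa \hc \xi\,\bar{\ul H} = vT\kappa \hc \mathsf R\xi.
\end{align*}
By \eqref{eq:pi} the cell $vT\kappa = \bar y \hc \pi wT\chi$ is left Kan, so $\xi$ is a $T$-cell if $\kappa \hc \xi$ is. Hence $y$ is a good yoneda embedding in $\mathcal A$. This includes part (c) of Theorem~\ref{thm:colax}.

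\emph{Step 6: the assertions \textup{(a)} and \textup{(b)}.} In the colax case, composing the equations of the $2$-cells $\tilde w$ and $\bar w$ with $\pi$ gives
\[
\pi w\iota \hc \tilde v = y\tilde a \hc \pi, \qquad \pi w\mu \hc \bar v = y\bar a \hc \pi wTw.
\]
If $\tilde a$ is invertible then so is $\tilde v$, by (K1) and (K2). If $\tilde v$ is invertible then so is $y\tilde a = \gamma\iota \hc \tilde v y$, and hence $\tilde a$ because $y$ is full and faithful. Next let $\bar a$ be invertible. By (K1) and (K2), $\bar v$ is invertible precisely if $\pi wTw$ is left Kan. By \eqref{eq:wTw} and Lemma~\ref{lem:conjoint}(a) this means that $(\pi wT\chi_v)T\zeta$ is left Kan, that is, that $T\zeta$ is left $ya$-exact. Cocartesian cells are left exact by Lemma~\ref{lem:cocart}(a).

In the lax case the equations are
\[
\pi \hc \tilde v = y\tilde a \hc \pi w\iota, \qquad \pi wTw \hc \bar v = y\bar a \hc \pi w\mu.
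\]
Here $\pi$, $\pi w$ and $\pi wTw$ are pointwise left Kan, so (a) and (b) follow from (K1) and (K2). This completes the proof.
\end{proof}

\section{Full faithfulness and restrictions}\label{sec:conditions}
In this final section we determine when the two conditions absent from \cite{Kou15b} are needed. We keep the notation of the previous section.

\subsection{Normal algebras and lax algebras}
The following lemma is a variation on the observation of \cite{Kou24a} that a yoneda embedding is full and faithful when its source has a horizontal unit.

\begin{lemma}\label{lem:ff}
Suppose that $a^*$ exists. For all $\ul H$, $h$ and $k$, the assignment $\xi \mapsto y\xi$ is a bijection from cells $\ul H \Rar A$ with sides $(h, ak)$ to cells $\ul H \Rar \ps A$ with sides $(yh, yak)$. If $A$ is normal then $y$ is full and faithful.
\end{lemma}
\begin{proof}
Since $(y\eps)^\sigma$ is an identity cell, $y\eps$ is left Kan by Lemma~\ref{lem:conjoint}(a). There is also a cell $a^* \Rar \ps A$ with vertical source $y$ that is both cartesian and left Kan. So $y\eps$ is cartesian, by (K2) and (C3). Through $\eps$ and $y\eps$, both classes in the statement are now in bijection with the cells $\ul H \Rar a^*$ with sides $(h, k)$. If $A$ is normal then every morphism $k$ into $A$ is isomorphic to $a\iota k$, so the bijection holds for all sides.
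\end{proof}

\begin{proposition}\label{prop:lax}
Under the hypotheses of Theorem~\ref{thm:lax} the cell $\gamma$ is invertible.
\end{proposition}
\begin{proof}
We use the proof above only as far as \eqref{eq:pi}. Let $\chi\colon I \Rar y_*$ be the restriction cell along $y$, write $\omega = \chi u$ and put $\kappa = \pi\chi$, so that $\kappa u = \id_y$. The cell $\theta = \pi wT\chi = \gamma \hc vT\kappa$ is left Kan, and $\theta Tu = \gamma$.

By Lemma~\ref{lem:ff} there is a cell $e\colon I \Rar A$, with sides $(\id, a\iota)$, such that $ye = \kappa \hc y\tilde a$; moreover $eu = \tilde a$. Put $\xi = y(aTe \hc \bar a T\iota)$. A unit axiom for $A$ gives $\xi Tu = \id_{ya}$. Using in turn the associativity axiom for $\gamma$, interchange, the unit axiom for $\gamma$ and a unit axiom for $\ps A$, we find
\begin{align*}
\xi \hc \gamma &= yaTe \hc (\gamma Ta \hc vT\gamma \hc \bar v T^2y)T\iota \\
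&= \gamma \hc vT(ye \hc \gamma\iota) \hc \bar v\,T\iota\,Ty \\
&= \gamma \hc vT\kappa \hc (vT\tilde v \hc \bar v T\iota)Ty = \theta.
\end{align*}
Now factor $\xi = \theta \hc \beta$. Then $\theta \hc \beta \hc \gamma = \theta$ gives $\beta \hc \gamma = \id$, while precomposition with $Tu$ gives $\gamma \hc \beta = \id$.
\end{proof}

\subsection{Two counterexamples}
Both examples are derived from the augmented virtual double category of preordered sets, monotone maps and modular relations. Its cells are determined by their boundaries. A nullary cell with sides $(f, g)$ exists precisely if $fx_0 \leq gx_n$ whenever $x_0 J_1 x_1 \dotsm J_n x_n$, and relational composites are right pointwise composites. We obtain $\K$ by discarding some horizontal morphisms and keeping all cells between the others, so that the cells which remain keep their unique factorisation properties.

Take $T$ to be the identity monad, for which (h2) and the exactness hypotheses are trivial. Let $A = \{0 < 1 < 2\}$, with $a0 = a1 = 0$ and $a2 = 2$. As $a = aa$ and $a \leq \id$, this is a colax algebra, and it is not normal.

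\begin{example}[Full faithfulness is needed]
Keep a relation $J\colon A \brar B$ only if each set $\{x \mid xJb\}$ is $\{0\}$ or $A$, and keep all relations with other sources. Let $\ps A = \{0 < 2\}$, with $y0 = 0$ and $y1 = y2 = 2$. The relations out of $A$ that remain are exactly the restrictions $\ps A(y, g)$, and $y$ is dense because it is surjective. So $y$ is a good yoneda embedding.

The conjoint $a^*$, given by $x \leq az$, lies in $\K$. Its relational composite with $y_*$ is $y_*$, so (h1) holds and $v = \id$. Thus all hypotheses of Theorem~8.1 of \cite{Kou15b} are met. But $ya1 = 0$ and $vy1 = 2$, so $y$ has no pseudo morphism structure. Also $\ps A$ is normal although $A$ is not.
\end{example}

\begin{example}[Condition (r) is not automatic]
This time fix a one-point set $X$ and discard all relations out of $X$ except $H\colon X \brar A$, which relates the point to $1$ and $2$. Let $y$ be the embedding of $A$ into its poset of down-sets. No relation out of $A$ has been discarded, so $y$ is a full and faithful good yoneda embedding and (h1) holds. The only candidate for $H(\id, a)$ is $H$ itself, and there is no cell $H \Rar H$ with sides $(\id, a)$ because $a1 = 0$. Hence (r) fails, and $y$ is not a good yoneda embedding in $\Alg{c,ps,lbc}$.
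\end{example}

\end{document}
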